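\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cO}{\mathcal O}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Behrend's formula in positive characteristic]{Donaldson--Thomas type
invariants and Behrend's formula in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, Behrend expressed the virtual count of a symmetric
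obstruction theory as a weighted Euler characteristic. We show that this formula
fails in every positive characteristic, already for Hilbert schemes of curves on
threefolds with trivial canonical bundle, and that no other weight depending
locally on the scheme can replace Behrend's function.

On the other hand, we prove that the virtual class is determined by the scheme
in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field and $X$ a projective $k$-scheme with a
symmetric obstruction theory $E\to L_X$. Thus $E$ is a perfect obstruction theory
in the sense of \cite{BF97}, together with a symmetric isomorphism
$E\simeq E^\vee[1]$. The virtual class $[X]^{\vir}$ is a zero-cycle class, and its
degree $\#^{\vir}(X)$ is called the virtual count. The main examples are moduli
spaces of sheaves on Calabi--Yau threefolds, for which $\#^{\vir}(X)$ is the
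Donaldson--Thomas invariant \cite{Tho00}.

Behrend attached to every scheme $X$ of finite type a constructible function
$\nu_X$, which depends only on the local structure of $X$. For $k=\mathbb C$ he
proved \cite[Theorem 4.18]{Beh09} that
\begin{equation}\label{eq:Behrend}
\#^{\vir}(X)=\chi(X,\nu_X):=\sum_{n\in\mathbb Z}n\cdot\chi\bigl(\nu_X^{-1}(n)\bigr).
\end{equation}
This has two consequences: the virtual count depends only on the scheme $X$, and
it can be computed by cutting $X$ into pieces. The theory based on
\eqref{eq:Behrend} was extended to algebraically closed fields of characteristic
zero by Bussi \cite{Bus14}. Both sides of \eqref{eq:Behrend} make sense in any
characteristic, if one uses $\ell$-adic Euler characteristics.

\begin{question}\label{q}
Do Behrend's formula \eqref{eq:Behrend} and its two consequences hold over a field
of characteristic $p>0$?
\end{question}

The formula does hold in characteristic $p$ when $X$ is smooth or finite. For an
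isolated critical point of a function, both sides are the Milnor number, and
Deligne \cite{Del73} identified this number up to sign with the total dimension
of the vanishing cycles. We know of no proof or counterexample for general $X$ in
the literature. Behrend's argument rests on the fact that a certain cone in a
cotangent bundle is Lagrangian, and on the microlocal index formula. In
characteristic $p$ there is an index formula, due to Saito \cite{Sai17}, but the
cones which occur in it need not be Lagrangian.

We answer all three parts of Question \ref{q}. First, the formula fails, and it
fails for Donaldson--Thomas invariants of curves.

\begin{theorem}[Theorem \ref{thm:DT}]\label{intro:DT}
Let $k$ be algebraically closed of characteristic $p>0$. There are a smooth
projective threefold $\overline W$, an open subset $W\subseteq\overline W$ with
$\omega_W\simeq\cO_W$, and a connected component $X$ of the Hilbert scheme of
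$\overline W$ parametrizing smooth curves of genus one contained in $W$, such that
\[
\#^{\vir}(X)=p\qquad\text{and}\qquad\chi(X,\nu_X)=-3p .
\]
If $p=2$, one can take $W=\overline W$.
\end{theorem}

\subsection{}
One could hope that $\nu_X$ only needs a correction by Swan conductors, or that it
should be replaced by an $\ell$-adic complex with wild ramification. The next
result excludes every such correction that depends only on the scheme. It also
shows that the virtual count has no cut-and-paste property.

\begin{theorem}[Theorem \ref{thm:local}]\label{intro:local}
For every $p>0$ there are a smooth projective curve $Y$ of genus $\gamma\geq2$ and
two thickenings $X_1,X_2$ of $Y$ with the following properties.
\begin{itemize}
\item[(1)] Each $X_i$ is the zero scheme of a locally exact one-form on a smooth
surface. In particular it carries a symmetric obstruction theory.
\item[(2)] The thickenings $X_1$ and $X_2$ are isomorphic Zariski locally on $Y$.
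\item[(3)] We have $\#^{\vir}(X_1)=-(2\gamma-2)$ and
$\#^{\vir}(X_2)=p\,(2\gamma-2)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Corollary \ref{cor:local}]\label{intro:cor}
In characteristic $p>0$, there is no way to attach to schemes a constructible
function, or a constructible $\overline{\mathbb Q}_\ell$-complex, compatibly with
open immersions, whose Euler characteristic is the virtual count for all
projective schemes with a symmetric obstruction theory.
\end{corollary}

\subsection{}
The first consequence of \eqref{eq:Behrend} survives. It holds for the cycle
class, with integral coefficients, and under a weaker hypothesis than symmetry.
Write $\ob(E)=h^1(E^\vee)$ for the obstruction sheaf. For a symmetric obstruction
theory we have $\ob(E)\simeq\Omega_X$.

\begin{theorem}[Theorem \ref{thm:intrinsic}]\label{intro:intrinsic}
Let $X$ be a quasi-projective scheme over an algebraically closed field of any
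characteristic. The virtual class of a perfect obstruction theory $E$ on $X$
depends only on $X$ and on the isomorphism class of the coherent sheaf $\ob(E)$.
In particular, all symmetric obstruction theories on $X$ have the same virtual
class in $A_0(X)$.
\end{theorem}

Thus in characteristic $p$ the virtual count is an invariant of the scheme, but
not a local one.

\subsection{}
Theorem \ref{intro:intrinsic} is deduced from Siebert's formula \cite{Sie04},
which expresses the virtual class through the class of $E$ in $K$-theory. We
observe that this class can be read off from $\Omega_X$ and $\ob(E)$ after a Nash
blow-up. In Theorem \ref{intro:DT}, the Hilbert scheme is the fixed scheme of a
symplectic automorphism of order $p$ of a surface. Theorem \ref{intro:intrinsic}
then identifies its virtual count with a localized Lefschetz number.

The threefolds are quotients of the product of a surface and an elliptic curve.
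In characteristic zero, such quotients were studied by Bryan and Oberdieck
\cite{BO20}. Wild automorphisms of K3 surfaces were studied by Dolgachev and Keum
\cite{DK01}, and Lefschetz numbers of wild automorphisms of surfaces by Kato,
S.~Saito and T.~Saito \cite{KSS88}. The curves in Theorem \ref{intro:local} are
those used by Raynaud \cite{Ray78} in his counterexample to Kodaira vanishing.

Our examples have two limitations. For odd $p$, the canonical bundle of
$\overline W$ is trivial only on the open set $W$. For every $p$, the threefold
$\overline W$ maps onto an elliptic curve. We do not decide whether
\eqref{eq:Behrend} can fail on a simply connected projective Calabi--Yau
threefold.

\subsection{}
In Section \ref{sec:vir} we prove Theorem \ref{intro:intrinsic} and give formulas
for subschemes of surfaces. In Section \ref{sec:fix} we compute virtual classes of
fixed schemes and realize these schemes as Hilbert schemes of curves. Section
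\ref{sec:app} contains the proofs of Theorems \ref{intro:DT} and
\ref{intro:local}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item The field $k$ is algebraically closed, and all varieties and schemes denoted
by $X$, $M$ or $V$ are quasi-projective over $k$. From Section \ref{sec:fix} on,
$k$ has characteristic $p>0$.
\item We write $\chi$ for the compactly supported $\ell$-adic Euler
characteristic, where $\ell$ is invertible in $k$.
\item Chow groups, Chern classes and Segre classes are those of \cite{Ful98}. The
part of dimension $d$ of a class $\alpha$ is $\{\alpha\}_d$. The Grothendieck
group of vector bundles on $X$ is $K^0(X)$.
\item A \emph{two-term complex} is a complex $[A\to B]$ of vector bundles in
degrees $-1$ and $0$, of constant virtual rank. On a quasi-projective scheme,
every perfect obstruction theory is represented by such a complex.
\end{enumerate}

\section{Virtual class}\label{sec:vir}

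\subsection{}
Let $X$ be a closed subscheme of a smooth scheme $M$. Fulton's class
\[
c_F(X)=c(T_M|_X)\cap s(X,M)\in A_*(X)
\]
is independent of $M$ \cite[Example 4.2.6]{Ful98}. If $E$ is a perfect obstruction
theory of rank $d$, Siebert's formula \cite[Theorem 4.6]{Sie04} states that
\begin{equation}\label{eq:Siebert}
[X]^{\vir}=\bigl\{c(E^\vee)^{-1}\cap c_F(X)\bigr\}_d .
\end{equation}
Its proof does not depend on the characteristic. Indeed, for a suitable
representative $E=[A\to B]$, the virtual class is the intersection of the zero
section of $A^\vee$ with the cone $C=(C_{X/M}\times_XB^\vee)/T_M|_X$. This
intersection is $\{c(A^\vee)\cap s(C)\}_d$, and
$s(C)=c(B^\vee)^{-1}c(T_M|_X)\cap s(X,M)$.

\begin{lemma}\label{lem:chern}
Let $E$ and $E'$ be two-term complexes on a non-empty scheme $X$ such that
\[
h^0(E)\simeq h^0(E')\qquad\text{and}\qquad h^1(E^\vee)\simeq h^1(E'^\vee).
\]
Then $E$ and $E'$ have the same rank, and $c(E^\vee)$ and $c(E'^\vee)$ act in the
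same way on $A_*(X)$.
\end{lemma}

\begin{proof}
Put $\mathcal F=h^0(E)$ and $\mathcal G=h^1(E^\vee)$. Let $V\subseteq X$ be an
integral closed subscheme. Let $\pi\colon V'\to V$ be the Nash blow-up of
$\mathcal G|_V$, that is, the closure of the generic section of the Grassmannian
of quotients of $\mathcal G|_V$ of the generic rank. Then $V'$ is integral, $\pi$
is projective and birational, and the quotient $Q$ of $\pi^*\mathcal G$ by its
torsion is locally free. Here and below $\pi^*$ denotes the underived pull-back
from $X$ to $V'$.

Write $E=[A\to B]$. Pull-back is right exact, so
$\pi^*\mathcal G=\coker(\pi^*B^\vee\to\pi^*A^\vee)$. Dualizing gives
\[
\ker(\pi^*A\to\pi^*B)=\mathcal Hom(\pi^*\mathcal G,\cO_{V'})=Q^\vee .
\]
This kernel is a subbundle of $\pi^*A$, because $\pi^*A^\vee\to Q$ is surjective.
Hence
\begin{equation}\label{eq:res}
0\to\pi^*A/Q^\vee\to\pi^*B\to\pi^*\mathcal F\to0
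\end{equation}
is a resolution of $\pi^*\mathcal F$ by vector bundles. Since $V'$ is
quasi-projective, any two finite resolutions of $\pi^*\mathcal F$ by vector
bundles have the same class in $K^0(V')$. Denote this class by
$[\pi^*\mathcal F]$. Then \eqref{eq:res} gives
\begin{equation}\label{eq:Kclass}
[\pi^*B]-[\pi^*A]=[\pi^*\mathcal F]-[Q^\vee]\qquad\text{in }K^0(V').
\end{equation}

The right side of \eqref{eq:Kclass} depends only on $\mathcal F$ and $\mathcal G$.
So $E$ and $E'$ have the same class in $K^0(V')$, and in particular the same rank.
As $\pi_*[V']=[V]$, the projection formula gives
$c(E^\vee)\cap[V]=c(E'^\vee)\cap[V]$. The classes $[V]$ generate $A_*(X)$.
\end{proof}

\begin{theorem}\label{thm:intrinsic}
Let $E$ and $E'$ be perfect obstruction theories on $X$ with
$\ob(E)\simeq\ob(E')$. Then they have the same virtual class in $A_*(X)$.
\end{theorem}

\begin{proof}
We have $h^0(E)\simeq\Omega_X\simeq h^0(E')$ by the definition of an obstruction
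theory. Apply Lemma \ref{lem:chern} and \eqref{eq:Siebert}.
\end{proof}

\subsection{}
We recall the definition of $\nu_X$ from \cite[\S1]{Beh09}. Let $X\subseteq M$ be
as above, and let $\varpi\colon C_{X/M}\to X$ be the normal cone. Put
\[
\mathfrak c_X=\sum_{C'}(-1)^{\dim\varpi(C')}\mult(C')\cdot[\varpi(C')],
\]
where $C'$ runs through the irreducible components of $C_{X/M}$ and $\mult(C')$ is
the length of the cone at the generic point of $C'$. This cycle does not depend on
$M$. Behrend's function is $\nu_X=\mathrm{Eu}(\mathfrak c_X)$. The local Euler
obstruction $\mathrm{Eu}$ is given in any characteristic by the formula of
Gonzalez-Sprinberg and Verdier \cite{GS81}. We use only that $\mathrm{Eu}$ is
additive and that $\mathrm{Eu}([Z])$ is the characteristic function of $Z$ when
$Z$ is smooth.

\begin{lemma}\label{lem:surface}
Let $M$ be a smooth surface and $D=\sum m_iD_i$ a non-zero effective divisor whose
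components $D_i$ are smooth projective curves. Let $\Sigma\subset D$ be a reduced
finite set of points, and let $X\subset M$ be defined by the ideal
$\cO_M(-D)\cdot\mathcal I_\Sigma$. Then:
\begin{itemize}
\item[(1)] For every vector bundle $\mathcal V$ on $M$,
\[
\deg\{c(\mathcal V)\cap s(X,M)\}_0=c_1(\mathcal V)\cdot D-D^2+|\Sigma| .
\]
\item[(2)] We have
\[
\chi(X,\nu_X)=-\sum_im_i\,\chi(D_i)+\sum_{x\in\Sigma}(\mult_xD+1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The blow-up $b\colon\widetilde M\to M$ of $X$ is the blow-up of $\Sigma$. If $e_x$
denotes the exceptional curve over $x\in\Sigma$, the inverse image of $X$ is the
divisor $\widetilde D=b^*D+\sum_xe_x$. Thus
$s(X,M)=b_*([\widetilde D]-\widetilde D\cdot[\widetilde D])$. Now
$b_*[\widetilde D]=[D]$ and $\widetilde D^2=D^2-|\Sigma|$, which gives (1).

The cone $C_{X/M}$ has pure dimension two, so none of its components lies in the
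zero section. The complement of the zero section is a $\mathbb G_m$-torsor over
$\widetilde D$. Hence the components of the cone and their multiplicities are
those of $\widetilde D$. The strict transform of $D_i$ has multiplicity $m_i$, and
$e_x$ has multiplicity $\mult_xD+1$. Therefore
\[
\mathfrak c_X=-\sum_im_i[D_i]+\sum_{x\in\Sigma}(\mult_xD+1)[x].
\]
All the subvarieties in this cycle are smooth, and (2) follows.
\end{proof}

\section{Fixed schemes and Hilbert schemes}\label{sec:fix}

\subsection{}\label{sub:setting}
Let $\overline S$ be a smooth projective surface and $\sigma$ an automorphism of
order $p$. Put $G=\langle\sigma\rangle$, and let $X\subset\overline S$ be the fixed
scheme of $\sigma$. We assume that $X$ is non-empty and is contained in a
$G$-stable open subset $S$ carrying a nowhere vanishing $G$-invariant two-form.

\begin{proposition}\label{prop:fix}
Every perfect obstruction theory $E$ on $X$ with $\ob(E)\simeq\Omega_X$ has
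virtual class
\[
[X]^{\vir}=\{c(T_S|_X)\cap s(X,S)\}_0 .
\]
\end{proposition}

\begin{proof}
The group $G$ acts trivially on $X$, so it acts $\cO_X$-linearly on $\Omega_S|_X$
and on $T_S|_X$. Consider the two-term complex
\[
E_0=\bigl[\Omega_S|_X\xrightarrow{\,1-\sigma^*\,}\Omega_S|_X\bigr].
\]
The ideal of $X$ is generated locally by the functions $f-\sigma^*f$, so
$h^0(E_0)\simeq\Omega_X$. Thus $\Omega_X$ is the sheaf of $G$-coinvariants of
$\Omega_S|_X$. In the same way, $h^1(E_0^\vee)$ is the sheaf of $G$-coinvariants of
$T_S|_X$. The invariant two-form gives an equivariant isomorphism
$T_S\simeq\Omega_S$. Hence $h^1(E_0^\vee)\simeq\Omega_X$.

The class of $E_0$ in $K^0(X)$ is zero. By Lemma \ref{lem:chern}, the complex $E$
has rank zero and $c(E^\vee)$ acts as the identity on $A_*(X)$. So
\eqref{eq:Siebert} gives $[X]^{\vir}=\{c_F(X)\}_0$.
\end{proof}

\subsection{}\label{sub:threefold}
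Let $A$ be an ordinary elliptic curve and $a\in A(k)$ a point of order $p$. Let
$G$ act on $\overline S\times A$ by $\sigma(x,y)=(\sigma x,y+a)$. This action is
free, so
\[
\overline W=(\overline S\times A)/G
\]
is a smooth projective threefold. Put $W=(S\times A)/G$. The product of the
invariant two-form on $S$ and an invariant one-form on $A$ descends to a
trivialization of $\omega_W$. There are projections
\[
q\colon\overline W\to B:=A/\langle a\rangle
\qquad\text{and}\qquad
h\colon\overline W\to\overline S/G .
\]
Fix an ample line bundle $H$ on $\overline S/G$. Let $\mathcal H$ be the open and
closed subscheme of the Hilbert scheme of $\overline W$ which parametrizes the
one-dimensional subschemes $Z$ with
\begin{equation}\label{eq:class}
q^*[\mathrm{pt}]\cdot Z=1,\qquad h^*H\cdot Z=0,\qquad\chi(Z,\cO_Z)=0 .
\end{equation}

\begin{proposition}\label{prop:hilb}
There is an isomorphism $\mathcal H\simeq X$. The curves parametrized by
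$\mathcal H$ are sections of $q$ contained in $W$. The standard obstruction theory
$E$ of $\mathcal H$ satisfies $E\simeq E^\vee[1]$.
\end{proposition}

\begin{proof}
Let $Z$ be a geometric point of $\mathcal H$. The line bundle $h^*H$ is nef, and
it is ample on the fibres of $q$. By the second condition in \eqref{eq:class}, no
one-dimensional component of $Z$ lies in a fibre of $q$. By the first condition,
$Z$ has a single one-dimensional component $Z_0$, it is generically reduced along
$Z_0$, and $Z_0\to B$ is finite and birational. Since $B$ is normal,
$Z_0\simeq B$. The kernel of $\cO_Z\to\cO_{Z_0}$ has finite length, and
$\chi(Z_0,\cO_{Z_0})=0$. So the third condition gives $Z=Z_0$.

Let $T$ be a $k$-scheme of finite type. By the fibrewise criterion for
isomorphisms, a $T$-point of $\mathcal H$ is the same as a section of $q$ over
$B\times T$ whose fibres have $h^*H$-degree zero. This is the same as a
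$G$-equivariant morphism $f\colon A\times T\to\overline S$ which contracts every
fibre of the projection $A\times T\to T$. This projection is proper, and it pushes
$\cO_{A\times T}$ forward to $\cO_T$. Hence $f$ factors uniquely through a
morphism $T\to\overline S$. Equivariance says exactly that the latter factors
through $X$. This proves $\mathcal H\simeq X$. The curves lie in $W$ because
$X\subset S$.

Let $\pi\colon\mathcal Z\to\mathcal H$ be the universal curve and $\mathcal N$ its
normal bundle in $W\times\mathcal H$. The standard obstruction theory is
$E=(R\pi_*\mathcal N)^\vee$ (cf.\ \cite[\S6]{BF97}). Since $\omega_W$ is trivial,
$\det\mathcal N\simeq\omega_\pi$. As $\mathcal N$ has rank two,
$\mathcal N\simeq\mathcal N^\vee\otimes\omega_\pi$. Serre duality now gives
$E\simeq E^\vee[1]$.
\end{proof}

\begin{remark}
Donaldson--Thomas invariants of curves are usually defined by the trace-free
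$\mathrm{Ext}$ groups of the ideal sheaves \cite{Tho00}. That obstruction theory
is also self-dual by Serre duality, because the trace-free part of
$R\mathcal Hom(\mathcal I_Z,\mathcal I_Z)$ is supported on $Z\subset W$. By
Theorem \ref{thm:intrinsic}, the choice between the two theories does not affect
the virtual class.
\end{remark}

\section{Applications: failure of Behrend's formula and of locality}
\label{sec:app}

\subsection{}\label{sub:example}
We construct a surface as in \ref{sub:setting}. Choose an irreducible plane cubic
with an ordinary node, and a smooth cubic meeting it transversally at nine smooth
points. Blowing up these points gives a smooth projective surface $R$ and a
morphism $\rho\colon R\to\mathbb P^1$ with
$\omega_{R/\mathbb P^1}\simeq\rho^*\cO(1)$. Choose a coordinate $z$ on
$\mathbb P^1$ such that the nodal cubic is the fibre over $z=0$. The completed
local ring of $R$ at the node is $k[[u,v]]$, with $z=uv$.

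Put $w=1/z$, and let $\varphi\colon C\to\mathbb P^1$ be the Artin--Schreier cover
\[
\tau^p-\tau=w^{p-1},
\]
with $\sigma(\tau)=\tau+1$. It is \'etale away from $z=0$. There is a single point
$c\in C$ over $z=0$, and its ramification break is $p-1$. Thus, for a uniformizer
$s$ at $c$,
\begin{equation}\label{eq:theta}
\theta:=\sigma^*(s)/s=1+(\text{unit})\cdot s^{p-1}.
\end{equation}
The curve $C$ has genus $(p-1)(p-2)/2$. The invariant form $dw$ has no zero or
pole away from $c$, so its divisor is $p(p-3)[c]=(p-3)\varphi^*[0]$. Hence
$\omega_C\simeq\varphi^*\cO(p-3)$ equivariantly.

The surface $R\times_{\mathbb P^1}C$ is smooth except at the point over the node.
There it has the equation $uv=(\text{unit})\cdot s^p$, a singularity of type
$A_{p-1}$. Let $\overline S$ be its minimal resolution. The automorphism $\sigma$
lifts to $\overline S$. The dualizing sheaf of the fibre product is
$\omega_{R/\mathbb P^1}\boxtimes\omega_C$, and the resolution is crepant. So
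$\omega_{\overline S}$ is equivariantly isomorphic to the pull-back of
$\cO_{\mathbb P^1}(p-2)$.

If $p=2$, put $S=\overline S$. If $p>2$, let $S$ be the complement of the inverse
image of $z=\infty$. In both cases $S$ carries a nowhere vanishing invariant
two-form. The fixed scheme $X$ is supported in the fibre $F$ of $\overline S\to C$
over $c$, which lies in $S$. This fibre is a cycle of smooth rational curves
\[
F=F_0+F_1+\dots+F_{p-1},
\]
where $F_0$ is the strict transform of the nodal cubic and $F_1,\dots,F_{p-1}$ is
the chain of exceptional curves. We have $F\cdot F_j=0$ and $F_j^2=-2$ for all
$j$.

\begin{lemma}\label{lem:ideal}
The ideal of $X$ is $\cO(-D)\cdot\mathcal I_\Sigma$, where
\[
D=(p-1)F+F_0
\]
and $\Sigma$ consists of the $p-2$ points $F_j\cap F_{j+1}$, $1\leq j\leq p-2$.
\end{lemma}

\begin{proof}
At a point of $F_0$ which lies on no exceptional curve, there are local
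coordinates $s$ and $y$, where $y$ is pulled back from $R$ and hence invariant. By
\eqref{eq:theta}, the ideal of $X$ there is $(\sigma^*s-s)=(s^p)$.

Over the completed local ring of the singular point, the resolution is covered by
$p$ charts with coordinates
\[
\alpha_j=u/s^j,\qquad\beta_j=s^{j+1}/u\qquad(0\leq j\leq p-1).
\]
In the $j$-th chart $s=\alpha_j\beta_j$. The curves $\beta_j=0$ and $\alpha_j=0$
are $F_j$ and $F_{j+1}$ respectively, with $F_p=F_0$. Since $u$ is invariant,
\[
\sigma^*\alpha_j=\theta^{-j}\alpha_j,\qquad
\sigma^*\beta_j=\theta^{j+1}\beta_j .
\]
So the ideal of $X$ in this chart is generated by $(\theta^{-j}-1)\alpha_j$ and
$(\theta^{j+1}-1)\beta_j$. By \eqref{eq:theta}, $\theta^n-1$ is a unit multiple of
$s^{p-1}$ if $p\nmid n$, and $\theta^p-1$ is a unit multiple of $s^{p(p-1)}$. The
ideal is therefore
\[
\begin{cases}
s^{p-1}(\beta_0)&\text{if }j=0,\\
s^{p-1}(\alpha_j,\beta_j)&\text{if }1\leq j\leq p-2,\\
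s^{p-1}(\alpha_{p-1})&\text{if }j=p-1.
\end{cases}
\]
In the last case we used that $s^{p(p-1)}$ is divisible by $s^{p-1}\alpha_{p-1}$.
Both $\beta_0=0$ and $\alpha_{p-1}=0$ define $F_0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:DT}
Let $W\subseteq\overline W$ and $\mathcal H$ be attached by \ref{sub:threefold} to
the surface of \ref{sub:example}. Then $\omega_W$ is trivial, $\mathcal H$ is
connected, and
\[
\#^{\vir}(\mathcal H)=p,\qquad\chi(\mathcal H,\nu_{\mathcal H})=-3p .
\]
If $p=2$, then $W=\overline W$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hilb}, $\mathcal H\simeq X$, and the obstruction sheaf of
$\mathcal H$ is isomorphic to $\Omega_X$. By Lemma \ref{lem:ideal}, the support of
$X$ is $F$, which is connected. We have $c_1(T_S)=0$ and $D^2=F_0^2=-2$. So
Proposition \ref{prop:fix} and Lemma \ref{lem:surface}(1) give
\[
\#^{\vir}(\mathcal H)=-D^2+|\Sigma|=2+(p-2)=p .
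\]
The divisor $D$ has multiplicity $p$ along $F_0$, multiplicity $p-1$ along each of
the other $p-1$ components, and multiplicity $2(p-1)$ at each point of $\Sigma$.
Every component has Euler characteristic $2$. So Lemma \ref{lem:surface}(2) gives
\[
\chi(\mathcal H,\nu_{\mathcal H})=-2p-2(p-1)^2+(p-2)(2p-1)=-3p .
\]
The assertions about $W$ were checked in \ref{sub:threefold} and
\ref{sub:example}.
\end{proof}

For $p=2$ the Hilbert scheme is the divisor $2F_0+F_1$ on $\overline S$, where
$F_0$ and $F_1$ are rational curves meeting at two points. Its Donaldson--Thomas
invariant is $2$, while its weighted Euler characteristic is $-6$.

\subsection{}\label{sub:form}
We turn to Theorem \ref{intro:local}. Let $M$ be a smooth scheme and $\eta$ a
closed one-form on $M$, with zero scheme $X$. The derivative of $\eta$ along $X$
is a symmetric map $T_M|_X\to\Omega_M|_X$. This two-term complex is a symmetric
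obstruction theory on $X$. Its virtual class is the localized top Chern class of
$\eta$, namely $\{c(\Omega_M)\cap s(X,M)\}_0$ \cite[\S14.1]{Ful98}. If $M$ is a
surface and $X$ is a divisor $D$ as in Lemma \ref{lem:surface}, we get
\begin{equation}\label{eq:divisor}
\#^{\vir}(X)=K_M\cdot D-D^2 .
\end{equation}

Let $Y$ be the smooth projective model of the curve $y^p-y=t^{3p-1}$. Its genus is
$\gamma=(p-1)(3p-2)/2\geq2$, and it has one point $\infty$ at infinity. The affine
curve is \'etale over the $t$-line, so the divisor of $dt$ is
$(2\gamma-2)[\infty]$. We have
\[
2\gamma-2=pn,\qquad\text{where }n=3p-5 .
\]
Put $N=\cO_Y(n[\infty])$. Multiplication by $dt$ is an isomorphism
$\iota\colon N^{\otimes p}\to\Omega_Y$. If a rational function $e$ is a local
generator of $N$, then $\iota(e^p)=d(e^pt)$ is a regular form killed by the
Cartier operator. So locally on $Y$ we can write
\begin{equation}\label{eq:g}
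\iota(e^p)=dg
\end{equation}
with $g$ regular. The form $dg$ has no zeros, so $g$ is an \'etale coordinate.

\begin{theorem}\label{thm:local}
Let $M_1$ be the total space of $N$, with tautological section $x$ of the
pull-back of $N$, and let $M_2=Y\times\operatorname{Spec}k[\xi]$. Put
\[
\eta_1=\iota(x^p)\in H^0(M_1,\Omega_{M_1}),\qquad
\eta_2=d(\xi^{p+1})\in H^0(M_2,\Omega_{M_2}).
\]
Both forms are locally exact. Their zero schemes $X_1$ and $X_2$ are thickenings
of $Y$ which are isomorphic Zariski locally on $Y$, and
\[
\#^{\vir}(X_1)=-(2\gamma-2),\qquad\#^{\vir}(X_2)=p\,(2\gamma-2).
\]
\end{theorem}

\begin{proof}
Over an open subset $U\subseteq Y$ on which \eqref{eq:g} holds, write $x=\xi e$.
Then
\[
\eta_1=\xi^p\,dg=d(g\xi^p),\qquad\eta_2=\xi^p\,d\xi .
\]
Hence both forms are locally exact, and $X_i$ is the divisor $pY$ on $M_i$, where
$Y$ is the zero section. Over $U$, both $X_1$ and $X_2$ are isomorphic to
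$U\times\operatorname{Spec}k[\xi]/(\xi^p)$.

On $M_1$ we have $Y^2=n$, and adjunction gives $K_{M_1}\cdot Y=pn-n$. By
\eqref{eq:divisor},
\[
\#^{\vir}(X_1)=p(pn-n)-p^2n=-pn .
\]
On $M_2$ we have $Y^2=0$ and $K_{M_2}\cdot Y=pn$, so $\#^{\vir}(X_2)=p^2n$.
\end{proof}

\begin{corollary}\label{cor:local}
Suppose that to every $k$-scheme $X$ of finite type is attached either a
constructible function $\mu_X$, or a constructible
$\overline{\mathbb Q}_\ell$-complex $\mu_X$ up to isomorphism, in such a way that
$j^*\mu_X$ agrees with $\mu_U$ for every open immersion $j\colon U\to X$. Then
$\chi(X_i,\mu_{X_i})\neq\#^{\vir}(X_i)$ for at least one $i\in\{1,2\}$.
\end{corollary}

\begin{proof}
Regard $\mu_{X_1}$ and $\mu_{X_2}$ as objects on $Y$. They agree Zariski locally.
In the case of functions they are equal. In the case of complexes, their
cohomology sheaves have the same generic ranks, the same stalk dimensions and the
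same Swan conductors, so the Grothendieck--Ogg--Shafarevich formula applies. In
both cases $\chi(X_1,\mu_{X_1})=\chi(X_2,\mu_{X_2})$. The two virtual counts are
different.
\end{proof}

\begin{remark}
The normal cone of $X_1$, embedded in $T^*M_1$ by $\eta_1$, is supported on the
line bundle over $Y$ spanned by $dg$. This is not the conormal bundle of $Y$, and
it is not Lagrangian. This is the step of Behrend's proof that breaks down. For
$X_2$ the cone is supported on the conormal bundle and \eqref{eq:Behrend} holds,
since $\nu_{X_1}=\nu_{X_2}=-p$.
\end{remark}

\begin{remark}
Over $\mathbb C$, Behrend's function on a critical locus is the Euler
characteristic of the vanishing cycles, up to sign. Vanishing cycles do not
recover $\#^{\vir}(X_1)$ either. Adding a constant to $g$, we may assume that $g$
is invertible near any given point of $Y$. The local potential $g\xi^p$ is then an
\'etale pull-back of the map $\mathbb G_m\times\mathbb A^1\to\mathbb A^1$,
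$(g,\xi)\mapsto g\xi^p$. After the radicial substitution $g=r^p$, this map becomes
$(r,\xi)\mapsto(r\xi)^p$, a smooth morphism followed by the Frobenius. It is
therefore universally locally acyclic. So $X_1$ is covered by critical charts on
which all $\ell$-adic vanishing cycles are zero, although $\#^{\vir}(X_1)\neq0$.
In characteristic zero, A'Campo's theorem \cite{ACa73} excludes such acyclic
critical points.
\end{remark}

\end{document}
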